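# Simplicity of the normal bundle of a holomorphic immersion between ball quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du recently proved that a holomorphic immersion of a compact ball quotient of dimension $n\ge2$ into a ball quotient is totally geodesic if its normal bundle is a direct sum of line bundles. We determine all holomorphic endomorphisms of the normal bundle of an immersion that is not totally geodesic, in every codimension. In particular, the normal bundle is simple, hence indecomposable, unless the image lies in a proper totally geodesic complex submanifold. The result also holds for proper immersions of finite-volume quotients, and the target group need not be discrete.

## 1. Introduction

### Known results

Siu [Siu] asked whether every holomorphic embedding between compact ball quotients of dimension at least two is totally geodesic. Let $f:X^n\to M^m$ be a holomorphic immersion of ball quotients, with $n\ge2$ and normal bundle $N$. Then $f$ is known to be totally geodesic in the following cases.

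* $X$ is compact and $m\le 2n-1$ (Cao–Mok [CM]).
* $X$ and $M$ have finite volume, $f$ is proper, and $m\le2n-1$ (To [To]).
* $X$ is compact and the tangent sequence splits holomorphically (Mok [Mok]).
* $X$ is compact and $N$ is a direct sum of line bundles (Du [Du]).

Du's theorem answers Mok's question [Mok, Question 4] whether, for $(n,m)=(2,4)$, a non-geodesic immersion must have indecomposable normal bundle. It is the strongest result on splittings of $N$ that I know. It does not cover summands of higher rank, nilpotent endomorphisms, or noncompact sources.

### New results

Let $\omega_k=-i\partial\bar\partial\log(1-|z|^2)$ on $\mathbb B^k$. We work in the following setting.

> **(H)** $m>n\ge2$; $\Gamma<PU(n,1)$ is a torsion-free lattice and $X=\Gamma\backslash\mathbb B^n$; $\rho:\Gamma\to PU(m,1)$ is any homomorphism; $F:\mathbb B^n\to\mathbb B^m$ is a $\rho$-equivariant holomorphic immersion; and the metric $\omega_F=F^*\omega_m$ on $X$ is complete.

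Completeness is automatic if $X$ is compact. It also holds if $F$ lifts a proper immersion of $X$ into a smooth ball quotient.

The bundle $F^*T_{\mathbb B^m}$ descends to a bundle $T_F$ on $X$, and the normal bundle is $N=T_F/dF(T_X)$.

Regard points of $\mathbb B^m$ as negative lines in $\mathbb C^{m,1}$, and let $W$ be the tautological line bundle. Let $S\subset\mathbb C^{m,1}$ be the span of the lines $F(x)$. It is $\rho$-invariant and has signature $(\ell,1)$ for some $\ell\ge n$. It defines the smallest totally geodesic ball $\mathbb B^\ell$ containing the image of $F$.

We call $F$ *linearly full* if $\ell=m$. This holds, for example, if $\rho$ has Zariski dense image. At the other extreme, $F$ is totally geodesic exactly when $\ell=n$. In that case completeness makes $F$ a covering of $\mathbb B^\ell$, hence an isometry onto it.

There is an evident holomorphic decomposition
$$N=N_0\oplus N_1.$$
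Here $N_0$ is the normal bundle in $\mathbb B^\ell$, and $N_1$ is the descent of $\operatorname{Hom}(F^*W,S^\perp)$.

**Theorem A.** *Assume (H), and suppose that $F$ is not totally geodesic. Then*
$$H^0(X,\operatorname{End}N)=\mathbb C\,\mathrm{id}_{N_0}\times\operatorname{End}(S^\perp)^\Gamma ,$$
*and $\operatorname{rk}N_0\ge n$. In particular, the following are equivalent: $N$ is simple (all its holomorphic endomorphisms are scalar); $N$ is indecomposable; $F$ is linearly full.*

The description of the endomorphisms is the main new result. It gives the exact answer to Mok's question in all dimensions and codimensions. The rank bound is the equivariant form of the theorems of Cao–Mok and To, and we include a short proof.

**Corollary B.** *Assume (H).*

1. *If $N$ has any nontrivial direct sum decomposition, or any non-scalar holomorphic endomorphism, then $F(\mathbb B^n)$ lies in a proper totally geodesic sub-ball.*
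2. *Suppose $N=G_1\oplus\dots\oplus G_r$, where each $G_i$ either has rank at most $n-1$ or is isomorphic to some $G_j$ with $j\neq i$. Then $F$ is totally geodesic and isometric.*

Du's theorem is the case of (2) in which $X$ is compact and every $G_i$ has rank one. The theorems of Cao–Mok and To correspond to $r=1$.

For compact $X$ we prove more. Put
$$h=[\omega_n/2\pi],\qquad w=[\omega_F/2\pi],\qquad \alpha=h-w .$$

**Theorem C.** *Assume (H), with $X$ compact and $F$ linearly full.*

1. *Let $\nu:Y\to X$ be a holomorphic map from a connected compact Kähler manifold. If $\nu^*\alpha^2\ne0$ and $\nu_*\pi_1(Y)$ has finite index in $\Gamma$, then $\nu^*N$ is simple. This applies to every surjective $\nu$, and to general complete intersection surfaces of very ample divisors.*
2. *If $F$ is assumed to be an immersion only at a general point, the cokernel sheaf $N$ still has only scalar endomorphisms.*
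3. *$N$ determines $F$: any other linearly full equivariant immersion of the same $X$ with isomorphic normal bundle equals $g\circ F$ for some $g\in PU(m,1)$.*
4. *If $(n,m)=(2,4)$, then $N$ is slope stable with respect to the nef and big class $\alpha$.*

These results do not settle Siu's problem for $m\ge2n$, and I know no non-geodesic immersion satisfying (H).

### Method and credits

The exact sequence of Higgs bundles and the Chern character identity used below appear in [Du]. The Chern class argument goes back to Feder and to [CM]. The Schwarz defect $\omega_n-F^*\omega_m$ was used by Koziarz–Mok [KM] to study submersions.

The new step is to lift every endomorphism of $N$ to a *flat* endomorphism of $\mathbb C^{m,1}$. This is modelled on the familiar lifting of endomorphisms of a Steiner bundle on projective space to its resolution. The obstruction vanishes by an Akizuki–Nakano argument based on Simpson's Kähler identities [Sim]. For related vanishing theorems for Higgs bundles, see [Ara].

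## 2. The Schwarz defect

Write $\omega=\omega_n$ and
$$\sigma=\omega-\omega_F .$$
By the Schwarz lemma, $\sigma\ge0$. Norms and covariant derivatives on $X$ refer to $\omega$, and $T_F$ carries the metric pulled back from $\mathbb B^m$. We use three standard facts.

**Bounded derivatives.** All covariant derivatives of $dF$ are bounded. To see this, compose with automorphisms so that a given point and its image are both the origin, and apply the Cauchy estimates.

**Stokes' formula.** A complete manifold has compactly supported cutoff functions $\chi_j\uparrow1$ with $\sup|d\chi_j|\to0$. Since $X$ has finite volume, it follows that
$$\int_Xd\Xi=0\qquad\text{if }\Xi\text{ and }d\Xi\text{ are bounded.}\tag{2.1}$$

**Curvature.** The ball has curvature $R(\xi,\bar\xi)v=-|\xi|^2v-\langle v,\xi\rangle\xi$. The curvature formula for a quotient bundle therefore gives
$$i\Theta_N=-\omega_F\,\mathrm{id}+Q,\tag{2.2}$$
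where $Q$ is the Griffiths semipositive term coming from the second fundamental form.

**Proposition 2.1.** *Let $F$ be an equivariant holomorphic map that is an immersion at a general point. If $\ell>n$, then $\sigma>0$ on a dense open subset of $X$.*

*Proof.* The form $\sigma$ is real analytic, so it attains its maximal rank $k$ on a dense open set. Suppose $k<n$. Let $U$ be the dense open set where $\sigma$ has rank $k$ and $dF$ is injective. On $U$, the kernel $K=\ker\sigma$ is a nonzero smooth subbundle of $T_X$.

Put $u=|dF|^2$ and $\beta=\nabla dF$, a symmetric $T_F$-valued bilinear form. In a unitary frame $(e_b)$, the Chern–Lu formula reads
$$u_{\xi\bar\xi}=|\beta(\xi,\cdot)|^2+\big(|dF\xi|^2-|\xi|^2\big)u+\sum_b|\langle dFe_b,dF\xi\rangle|^2-|dF\xi|^2 .$$
If $\xi\in K$, then $\langle dFv,dF\xi\rangle=\langle v,\xi\rangle$ for all $v$. Hence
$$u_{\xi\bar\xi}=|\beta(\xi,\cdot)|^2\qquad(\xi\in K).$$

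At a point of $U$, choose the frame to diagonalize $\sigma$, with nonzero eigenvalues $\lambda_1,\dots,\lambda_k$. Then
$$i\partial\bar\partial u\wedge\sigma^k\wedge\omega^{n-k-1}=c_{n,k}\,\lambda_1\cdots\lambda_k\sum_{j>k}|\beta(e_j,\cdot)|^2\,\omega^n,\qquad c_{n,k}>0 .$$
The left side is thus nonnegative on $X$, and its integral vanishes by (2.1). Therefore
$$\beta(K,\cdot)=0\quad\text{on }U.\tag{2.3}$$

Now use the standard coordinates of the two balls. Put $\tau=\log\frac{1-|F|^2}{1-|z|^2}$, so that $\sigma=i\partial\bar\partial\tau$. The Christoffel symbols of the ball are $(\bar z_a\delta_b^c+\bar z_b\delta_a^c)/(1-|z|^2)$. Hence
$$\beta_{ab}=F_{ab}-\tau_aF_b-\tau_bF_a,\qquad \partial_{\bar c}\beta_{ab}=-\sigma_{a\bar c}F_b-\sigma_{b\bar c}F_a .\tag{2.4}$$

Let $\xi=\sum\xi^a\partial_a$ be a local nowhere vanishing smooth section of $K$. Define an antilinear map by $Jv=\sum\bar v(\xi^a)\partial_a$. Differentiate $\sum_a\xi^a\beta_{ab}=0$ in the direction $\bar v$. By (2.4),
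$$\beta(Jv,v')=\sigma(v',\bar v)\,dF(\xi)\qquad\text{for all }v,v',\tag{2.5}$$
where $\sigma$ is viewed as a Hermitian form.

If $Jv\in K$, the left side vanishes by (2.3), so $v\in K$. Thus $J$ maps a complement of $K$ injectively, hence bijectively, to $T_X/K$. So $T_X=K+J(T_X)$. By (2.3) and (2.5), $\beta$ takes its values in $\mathbb C\,dF(\xi)$.

By (2.4), all second derivatives $F_{ab}$ now lie in the span of the first derivatives. That span is therefore locally constant. By the identity theorem, $F(\mathbb B^n)$ lies in an affine $n$-plane, contradicting $\ell>n$. ∎

## 3. Control at the cusps

The next proposition is trivial when $X$ is compact.

**Proposition 3.1.** *Under (H), there is $c>0$ with $\omega_F\ge c\,\omega$, and every holomorphic endomorphism $\varphi$ of $N$ is bounded.*

*Proof.* It suffices to work in each of the finitely many cusps. Use the Siegel model of $\mathbb B^k$:
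$$\{(\zeta,z')\in\mathbb C\times\mathbb C^{k-1}:\ y_k:=\operatorname{Im}\zeta-|z'|^2>0\},\qquad\omega_k=-i\partial\bar\partial\log y_k .$$
The Heisenberg group $\mathrm{Heis}_k$ acts transitively on each level set of $y_k$. Its centre consists of the translations $V_t(\zeta,z')=(\zeta+t,z')$.

Normalize distance by $d(0,z)=\operatorname{artanh}|z|$ in the ball. Then
$$\sinh d(p,V_tp)=\frac{|t|}{2y_k(p)},\qquad|\log y_k(p)-\log y_k(p')|\le2d(p,p').\tag{3.1}$$
Equality holds in the second formula along vertical rays, that is, when only $\operatorname{Im}\zeta$ varies.

A cusp neighbourhood has the form $\Gamma_\infty\backslash\{y_n\ge y_0\}$. The group $\Gamma_\infty$ preserves $y_n$, commutes with all $V_t$, and contains a lattice $\Gamma'$ of $\mathrm{Heis}_n$ with finite index. The cross-sections $\Gamma_\infty\backslash\{y_n=y\}$ are compact, and their diameters tend to $0$ as $y\to\infty$.

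*Step 1: the image of the centre.* After replacing $\Gamma'$ by a subgroup of finite index, the Zariski closure of $\rho(\Gamma')$ is connected and nilpotent. It is then the product of a central torus and a unipotent group. The unipotent factor is conjugate into $\mathrm{Heis}_m$.

Since $n\ge2$, some commutator in $\Gamma'$ equals $V_t$ with $t\ne0$. In suitable Siegel coordinates on the target, we thus have $\rho(V_t)=V_{t'}$ for some real $t'$.

Suppose $t'=0$. Then $F(\zeta,0)$, viewed in the ball model, is a bounded holomorphic function of $e^{2\pi i\zeta/|t|}$ on the punctured disc. It extends across the puncture, and the extension has values in $\mathbb B^m$ by the maximum principle. The divergent ray $\{(iy,0):y\ge y_0\}$ then has finite $\omega_F$-length. This contradicts completeness, so $t'\ne0$.

*Step 2: the lower bound on $\omega_F$.* Put $\psi=\log\big((y_m\circ F)/y_n\big)$, so that $\sigma=i\partial\bar\partial\psi$.

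The function $d(F(p),V_{t'}F(p))$ is $\Gamma_\infty$-invariant and is at most $d(p,V_tp)$. By the first formula in (3.1), $\psi$ is $\Gamma_\infty$-invariant and $\psi\ge\log|t'/t|$.

By the second formula and the Schwarz lemma, $\psi$ is Lipschitz and is nonincreasing along vertical rays. Since the cross-sections shrink, $\psi$ converges uniformly to a constant as $y_n\to\infty$.

The covariant derivatives of $\log y_k$ of positive order are bounded, by homogeneity. Hence $\nabla^3\psi$ is bounded. Taylor's formula along geodesics now gives $\nabla^2\psi\to0$ as $y_n\to\infty$. So $|\sigma|\to0$ in the cusp, which proves $\omega_F\ge c\,\omega$.

*Step 3: a Koecher principle.* Assume $\varphi\ne0$, and put $j_F=\omega_F^n/\omega^n\ge c^n$. Taking determinants in the tangent sequence and using (2.2) gives
$$\operatorname{tr}Q=(n+1)\sigma+i\partial\bar\partial\log j_F .$$
The curvature of $\operatorname{End}N$ is $\operatorname{ad}Q$. Since $Q\ge0$, its eigenvalues in each tangent direction are at most $\operatorname{tr}Q$. Thus $i\partial\bar\partial\log|\varphi|^2\ge-\operatorname{tr}Q$. It follows that
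$$v=\log|\varphi|^2+\log j_F+(n+1)\psi$$
is plurisubharmonic. It is also $\Gamma_\infty$-invariant, so $v\le C$ on $\{y_n=y_0\}$.

Any point of height $y>y_0$ has the form $g(iy,0)$ with $g\in\mathrm{Heis}_n$. It is the centre of the holomorphic $(n-1)$-ball $\{g(iy,z'):|z'|^2\le y-y_0\}$, whose boundary lies in $\{y_n=y_0\}$. The maximum principle gives $v\le C$ throughout the cusp. Since $\log j_F$ and $\psi$ are bounded below, $\varphi$ is bounded. ∎

## 4. Higgs bundles and a vanishing lemma

Let $(H,\theta)$ be a Higgs bundle with a Hermitian metric, on a Kähler manifold. Let $\nabla$ be its Chern connection and $\theta^\dagger$ the adjoint of $\theta$. Put
$$D''=\bar\partial+\theta,\qquad D'=\nabla^{1,0}+\theta^\dagger,\qquad D=D'+D''.$$
Then $(D')^2=(D'')^2=0$. Simpson's Kähler identities [Sim, §1] state that
$$(D'')^*=-i[\Lambda,D'],\qquad(D')^*=i[\Lambda,D''].$$
Exactly as for ordinary bundles, they imply the Bochner–Kodaira–Nakano identity
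$$\Delta''=\Delta'+[iD^2,\Lambda].\tag{4.1}$$

**Lemma 4.1.** *Suppose the base is complete and $iD^2=-\kappa\,\mathrm{id}_H$ for a real $(1,1)$-form $\kappa$.*

*(a) Suppose $\kappa\ge0$, with rank at least two on a dense set. Then every smooth, $D''$-closed, $H$-valued $L^2$ one-form $a$ is an $L^2$ limit of forms $D''b_j$, where the $b_j$ are smooth compactly supported sections. If the base is compact, $a$ is $D''$-exact.*

*(b) Suppose $\kappa=0$. If $b$ is a smooth section with $b,D''b\in L^2$, then $\|D'b\|\le\|D''b\|$.*

*Proof.* (a) Diagonalize $\kappa$ at a point, with eigenvalues $\lambda_j\ge0$. The operator $[iD^2,\Lambda]$ acts on both $dz_j\otimes H$ and $d\bar z_j\otimes H$ as multiplication by $\sum_{l\ne j}\lambda_l$. Put $\mu=\sum_l\lambda_l-\max_l\lambda_l$. This function is nonnegative, and positive on a dense set. By (4.1), every compactly supported one-form $\eta$ satisfies
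$$\int\mu|\eta|^2\le\|D''\eta\|^2+\|(D'')^*\eta\|^2.\tag{4.2}$$

Let $a'$ be the component of $a$ orthogonal to the closure of $D''C_c^\infty(H)$. Then $D''a'=0$ and $(D'')^*a'=0$ weakly, so $a'$ is smooth by elliptic regularity. Applying (4.2) to $\chi_ja'$ gives
$$\int\mu\chi_j^2|a'|^2\le C\sup|d\chi_j|^2\,\|a'\|^2\longrightarrow0 .$$
Hence $a'=0$. On a compact base, exactness follows from the Hodge decomposition for the elliptic complex $D''$.

(b) By (4.1), $\|D'(\chi_jb)\|=\|D''(\chi_jb)\|$. Let $j\to\infty$. ∎

We apply this lemma to the standard Higgs bundles of the ball. On $\mathbb B^k$, decompose the trivial bundle smoothly as $\mathbb C^{k,1}=W\oplus W^\perp$. Give it the positive metric obtained by changing the sign of the form on $W$.

The diagonal part of the trivial connection consists of the Chern connections of $W$ and of $W^\perp\cong\mathbb C^{k,1}/W$. The off-diagonal parts are the tautological $\operatorname{Hom}(W,W^\perp)$-valued $(1,0)$-form and its adjoint.

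Now tensor with $W^*$, equipped with its Chern connection, and use $T_{\mathbb B^k}=\operatorname{Hom}(W,W^\perp)$. This gives a smooth $PU(k,1)$-equivariant identification
$$\operatorname{Hom}(W,\mathbb C^{k,1})=\mathcal O\oplus T_{\mathbb B^k}.\tag{4.3}$$
Under it, the tensor product connection is the operator $D$ of the Higgs field $\theta_\xi(c,v)=(0,c\,\xi)$. Since $i\Theta_W=\omega_k$, we have $iD^2=-\omega_k\,\mathrm{id}$.

We obtain two Hermitian Higgs bundles on $X$:
$$E_X=\mathcal O\oplus T_X,\quad iD^2=-\omega\,\mathrm{id};\qquad E_F=\mathcal O\oplus T_F,\quad iD^2=-\omega_F\,\mathrm{id}.\tag{4.4}$$
Two consequences drive the proof.

* On $\operatorname{Hom}(E_F,E_X)$ we have $iD^2=-\sigma\,\mathrm{id}$.
* On $\operatorname{End}E_F$ we have $D^2=0$. By (4.3), its pullback to $\mathbb B^n$ is the trivial bundle $\operatorname{End}(\mathbb C^{m,1})$, with $D=d$.

Finally, give $N$ the zero Higgs field. There is an exact sequence of Higgs bundles
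$$0\longrightarrow E_X\xrightarrow{\ \iota=(1,dF)\ }E_F\xrightarrow{\ q\ }N\longrightarrow0 .$$

## 5. Proofs of Theorem A and Corollary B

Assume (H) and $\ell>n$. By Proposition 2.1, $\sigma>0$ on a dense open set.

Let $s:N\to T_F\subset E_F$ be the orthogonal splitting of $q$. The corresponding projection of $T_F$ is $1-dF(dF^*dF)^{-1}dF^*$. By Proposition 3.1 and the bounds on the derivatives of $dF$, the smooth isomorphism
$$\iota\oplus s:E_X\oplus N\longrightarrow E_F\tag{5.1}$$
and its inverse are bounded, together with all their covariant derivatives.

### The endomorphism algebra

Let $\varphi\in H^0(X,\operatorname{End}N)$. It is bounded by Proposition 3.1.

*Step 1: almost flat lifts.* Put $\Phi_0=s\varphi q$. Since $\theta s=0$ and $q\theta=0$,
$$D''\Phi_0=(\bar\partial s)\varphi q .$$
This form is killed by $q$, because $qs=\mathrm{id}$. So $D''\Phi_0=\iota a$ for a bounded one-form $a$ with values in $\operatorname{Hom}(E_F,E_X)$. The map $\iota$ is injective and commutes with $D''$, so $D''a=0$. Also $a\in L^2$, since $X$ has finite volume.

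Lemma 4.1(a), with $\kappa=\sigma$, gives compactly supported sections $b_j$ with $D''b_j\to a$ in $L^2$. Put $\Phi_j=\Phi_0-\iota b_j$. Then
$$q\Phi_j=\varphi q,\qquad\|D''\Phi_j\|\to0 .$$
Lemma 4.1(b), applied to $\operatorname{End}E_F$, gives $\|D'\Phi_j\|\to0$.

The $(1,0)$-part of $D''\Phi_j$ is $[\theta,\Phi_j]$, and the $(0,1)$-part of $D'\Phi_j$ is $[\theta^\dagger,\Phi_j]$. Hence
$$D\Phi_j\to0,\qquad[\theta,\Phi_j]\to0,\qquad[\theta^\dagger,\Phi_j]\to0\qquad\text{in }L^2 .$$

*Step 2: a flat lift.* Fix a small ball $\Omega\Subset\mathbb B^n$ that injects into $X$. Over $\Omega$, the $\Phi_j$ are matrix-valued functions and $D=d$. The Poincaré inequality gives constant matrices $P_j$ with $\Phi_j-P_j\to0$ in $L^2(\Omega)$. Thus
$$\big(qP_j,\ [\theta,P_j],\ [\theta^\dagger,P_j]\big)\longrightarrow(\varphi q,0,0)\quad\text{in }L^2(\Omega).$$
The left side lies in a linear image of the finite-dimensional space $\operatorname{End}(\mathbb C^{m,1})$, and that image is closed. So there is a constant matrix $P$ with
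$$qP=\varphi q,\qquad[\theta,P]=0,\qquad[\theta^\dagger,P]=0\tag{5.2}$$
on $\Omega$. By real analyticity, (5.2) holds on all of $\mathbb B^n$.

*Step 3: the shape of $P$.* Let $\xi\neq0$ be a tangent vector at $x$. View $\theta_\xi$ and its adjoint $\theta_\xi^\dagger$ as endomorphisms of $\mathbb C^{m,1}$. Then
$$\operatorname{im}\theta_\xi^\dagger=F(x),\qquad\ker\theta_\xi=F(x)^\perp,\qquad\operatorname{im}\theta_\xi\subset S .$$

By (5.2), $P$ preserves each line $F(x)$. Its eigenvalue on that line depends continuously on $x$ and lies in a finite set, so it is a constant $c$. Thus $P=c$ on $S$.

Next, $\theta_\xi(P-c)=(P-c)\theta_\xi=0$. So the image of $P-c$ lies in $\bigcap_xF(x)^\perp=S^\perp$. Hence $P=c\,\mathrm{id}_S\oplus P'$ for some $P'\in\operatorname{End}(S^\perp)$.

The map $q$ sends $\operatorname{Hom}(F^*W,S)$ onto $N_0$, and sends $\operatorname{Hom}(F^*W,S^\perp)$ isomorphically onto $N_1$. By (5.2), $\varphi=c\,\mathrm{id}_{N_0}\oplus P'$. Since $\varphi$ is defined on $X$, the matrix $P'$ is $\Gamma$-invariant.

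Conversely, every pair $(c,P')$ with $P'\in\operatorname{End}(S^\perp)^\Gamma$ defines an endomorphism of $N$. This proves the formula in Theorem A. The three equivalences follow because $N_0\ne0$.

### The rank bound

Replace $\mathbb B^m$ by $\mathbb B^\ell$, so that $N=N_0$. We compute in the algebra of closed bounded forms, modulo forms $d\Xi$ with $\Xi$ and $d\Xi$ bounded. By (2.1), integration is well defined on this algebra. For compact $X$ it is de Rham cohomology. Define $h,w,\alpha$ in it as before.

Under (5.1), the connection $D\oplus\nabla^N$ on $E_X\oplus N$ and the connection $D$ on $E_F$ differ by a bounded one-form with bounded derivatives. The Chern–Weil transgression forms and their differentials are therefore bounded. By (4.4),
$$\operatorname{ch}(N)=(m+1)e^{-w}-(n+1)e^{-h}.$$
Multiply by $e^w$ and use (2.2):
$$[\operatorname{tr}e^{Q/2\pi}]=m+1-(n+1)e^{-\alpha}.$$
Newton's identities turn this into
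$$[\det(1+Q/2\pi)]=(1-\alpha)^{-(n+1)}.\tag{5.3}$$

The top-degree term on the right is $\binom{2n}{n}\alpha^n$. Its integral is positive by Proposition 2.1. The top-degree term on the left vanishes if $\operatorname{rk}N<n$. Hence $\operatorname{rk}N_0\ge n$, and Theorem A is proved. ∎

### Proof of Corollary B

A linearly full immersion with $m>n$ is not totally geodesic. So (1) is immediate from Theorem A.

For (2), suppose $F$ is not totally geodesic. By Theorem A, restriction to $N_0$ is a unital algebra homomorphism $\varepsilon:H^0(X,\operatorname{End}N)\to\mathbb C$.

Let $p_i$ be the projection onto $G_i$. These are idempotents with sum $1$. So $\varepsilon(p_i)=1$ for exactly one index $i$, and $\varepsilon(p_j)=0$ for the others. For this $i$ we have $N_0\subset G_i$, and hence $\operatorname{rk}G_i\ge n$.

By hypothesis, $G_i\cong G_j$ for some $j\ne i$. The isomorphism and its inverse, extended by zero, give endomorphisms $x,y$ of $N$ with $xy=p_i$ and $yx=p_j$. Then $\varepsilon(p_i)=\varepsilon(p_j)$, a contradiction. ∎

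## 6. Proof of Theorem C

On a compact base, Lemma 4.1(a) solves $D''b=a$ exactly. Step 1 of §5 then gives a lift $\Phi=\Phi_0-\iota b$ with $D''\Phi=0$, and Lemma 4.1(b) gives $D'\Phi=0$. On the universal cover, $\Phi$ is therefore a constant matrix commuting with $\theta$ and $\theta^\dagger$.

**(1)** The form $\nu^*\sigma$ is semipositive and real analytic, and its square is not identically zero. So it has rank at least two on a dense set, and the lifting argument applies to the pulled-back bundles on $Y$.

An endomorphism of $\nu^*N$ is thus induced by a constant matrix $P$. Let $\tilde\nu:\tilde Y\to\mathbb B^n$ lift $\nu$. As in Step 3, $P$ preserves the line $F(\tilde\nu(y))$ wherever $d\tilde\nu\ne0$, hence everywhere by continuity. So $P$ is scalar on the span $S'$ of these lines. It remains to show that $S'=\mathbb C^{m,1}$.

The space $S'$ is invariant under the finite-index subgroup $\Gamma_1=\nu_*\pi_1(Y)$, and $S'^\perp$ is positive definite. Let $Z(x)$ be a holomorphic generator of the line $F(x)$. The function
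$$x\longmapsto\frac{|\operatorname{pr}_{S'^\perp}Z(x)|^2}{-\langle Z(x),Z(x)\rangle}$$
descends to the compact manifold $\Gamma_1\backslash\mathbb B^n$. Where it is positive, $i\partial\bar\partial$ of its logarithm is at least $\omega_F>0$. So it has no positive maximum, and it vanishes identically. Thus $S'=S=\mathbb C^{m,1}$.

In the two examples in the statement, $\nu^*\alpha^2\ne0$ by Proposition 2.1. The condition on $\pi_1$ is standard for surjective maps, and follows from the Lefschetz theorem for complete intersections.

**(2)** Let $\varphi$ be an endomorphism of the sheaf $N$. Since $E_F$ is locally free, $\varphi q$ has local holomorphic lifts $\Psi_i\in\operatorname{End}E_F$. The differences $\Psi_i-\Psi_j$ and the commutators $[\theta,\Psi_i]$ are killed by $q$. So they factor holomorphically through the injective sheaf map $\iota$.

Glue the $\Psi_i$ with a partition of unity to get $\Phi_0$. Locally $\Phi_0=\Psi_i+\iota b_i$ with $b_i$ smooth. Hence $D''\Phi_0=\iota a$ with $a$ smooth and $D''$-closed.

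Proposition 2.1 applies to generically immersive maps, so $a=D''b$ for some $b$. Then $\Phi=\Phi_0-\iota b$ is a constant matrix. It preserves the line $F(x)$ at general points, hence at all points. It is therefore scalar, as in Step 3.

Finally, $\Phi-\Psi_i=\iota(b_i-b)$ is holomorphic and $\iota$ is generically injective. So $b_i-b$ is holomorphic, and $\Phi$ induces $\varphi$ on the sheaf $N$. Thus $\varphi$ is scalar.

**(3)** Let $F_1,F_2$ be linearly full, with isomorphic normal bundles. Their targets have the same dimension $m$. Apply Step 1 to the isomorphism, with the obstruction now taking values in $\operatorname{Hom}(E_{F_1},E_X)$. This gives a nonzero $D''$-closed lift $\Phi:E_{F_1}\to E_{F_2}$.

Since $c_1(N)=(n+1)h-(m+1)w$, the $\partial\bar\partial$-lemma gives $\omega_{F_1}-\omega_{F_2}=i\partial\bar\partial v$ for a real function $v$ on $X$. Multiply the metric of $\operatorname{Hom}(E_{F_1},E_{F_2})$ by $e^v$. Then $D^2=0$, and Lemma 4.1(b) gives $D'\Phi=0$.

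On $\mathbb B^n$, this bundle is the tensor product of a flat line bundle with the trivial bundle $\operatorname{End}(\mathbb C^{m,1})$. So $\Phi$ is given by a constant matrix $P\ne0$ that intertwines the Higgs fields and their adjoints. Comparing images and kernels as in Step 3,
$$P\big(F_1(x)\big)\subset F_2(x),\qquad P\big(F_1(x)^\perp\big)\subset F_2(x)^\perp .$$

Let $P^*$ be the adjoint of $P$ for the indefinite form. The second inclusion says that $P^*(F_2(x))\subset F_1(x)$. Hence $P^*P$ preserves every line $F_1(x)$, and by fullness it is a scalar $\lambda$.

Again by fullness, $P$ is nonzero on some line $F_1(x)$. It maps this negative line onto a negative line, so $\lambda>0$. Thus $P/\sqrt\lambda\in U(m,1)$ carries $F_1$ to $F_2$.

**(4)** Let $\pi:\mathbb P(N)\to X$ be the bundle of one-dimensional quotients. Put $\gamma=c_1(\mathcal O(1))+\pi^*w$. This class is nef by (2.2).

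By (5.3), the formal twist of $N$ by $w$ has Chern classes $3\alpha$ and $6\alpha^2$. Hence
$$\pi_*\gamma^2=3\alpha,\qquad\gamma^3=9\alpha^2-6\alpha^2=3\alpha^2 .$$
A nonzero map from a line bundle $L$ to $N$ gives an effective divisor of class $\gamma-\pi^*(c_1(L)+w)$. Intersecting it with $\gamma^2$ yields
$$\alpha\cdot\big(c_1(L)+w\big)\le\alpha^2<\tfrac32\alpha^2=\alpha\cdot\big(\tfrac12c_1(N)+w\big).$$
The strict inequality uses $\alpha^2>0$, which holds by Proposition 2.1. So $\alpha\cdot c_1(L)<\frac12\,\alpha\cdot c_1(N)$, and $N$ is stable. ∎
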